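\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of Beker's bound for non-vanishing transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(m)$ be the smallest $n$ such that, from any $m$ sets of $n$ integers, one can pick one element each so that no non-empty subsum vanishes. Beker recently showed that $g(m)=O\bigl(m(\log m)^2\bigr)$, by way of an exact evaluation of an integrated variance. We give a short proof that avoids this evaluation. It rests on the observation that two arcs of the circle, offset by a random reduced fraction, are non-positively correlated on average over scales. This in turn comes from a single change of variables.
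\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{transversal} of sets $A_1,\ldots,A_m\subseteq\Z$ is a choice of one element $a_i$ from each $A_i$. It is \emph{non-vanishing} if none of its $2^m-1$ non-empty subsums is zero. We write $g(m)$ for the smallest $n$ such that every family of $m$ sets of $n$ integers has a non-vanishing transversal. The sets $A_i=\{1-i,\ldots,m-i\}$ show that $g(m)\geq m+1$. To see this, record the choice $a_i=j-i$ by an arrow from $i$ to $j$. The arrows contain a directed cycle, possibly a loop, and the elements along it sum to zero.

A conjecture of Goddyn and Tarsi \cite[Conjecture 1.2]{AR} asserts that $g(m)=m+1$. Alon and Ruzsa \cite{AR} came within a factor $\exp\bigl(O(\sqrt{\log m\log\log m})\bigr)$ of this. The best bound known to us is the following one, from a recent paper of Beker \cite{Beker}, who attributes its new arguments to GPT-6 Astra.

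\begin{theorem}[\cite{Beker}]\label{thm:main}
$g(m)=O\bigl(m(\log m)^2\bigr)$.
\end{theorem}

Like the bound of Alon and Ruzsa, it is a consequence of an estimate for random dilates.

\begin{theorem}[\cite{Beker}]\label{thm:dilate}
Every set $A$ of $n\geq2$ non-zero integers satisfies
\[
\int_0^1\min_{a\in A}\{a\theta\}\,d\theta\ll\frac{(\log n)^2}{n}.
\]
\end{theorem}

We give a simpler proof of both theorems, with the same leading constant as in \cite{Beker}. We keep the second moment framework of that paper and replace its central part, the computation of the variance, by a short argument using scaling and symmetry. No result of \cite{AR} or \cite{Beker} is assumed. Beyond elementary facts, we need only the classical estimates of Mertens and Chebyshev, quoted in Section~\ref{sec:nt}.

Section~\ref{sec:outline} describes the earlier arguments and sets up ours. The new steps are in Sections~\ref{sec:cov} and~\ref{sec:sum}. Section~\ref{sec:nt} contains a sieve bound, Section~\ref{sec:together} deduces the theorems, and Section~\ref{sec:remarks} discusses related ideas.

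\subsection{Notation}

We write $\T=\R/\Z$, and $U$ is always a uniformly random point of $\T$. The fractional part of $x$ is $\{x\}$, and the length of an interval $I$ is $|I|$. For a rational point $u\in\T$, its order $\ord(u)$ is its denominator in lowest terms. There are $\varphi(q)$ points of order $q$. The von Mangoldt function $\Lambda$ enters only through the facts $\Lambda\geq0$ and $\sum_{d\mid q}\Lambda(d)=\log q$. Sums over $x\neq y$ run over ordered pairs, and the constants implied by $\ll$ and $\asymp$ are absolute.

\section{Outline of the argument}\label{sec:outline}

\subsection{The approach of Alon--Ruzsa and Beker}

Put $f_A(\theta)=\min_{a\in A}\{a\theta\}$. Alon and Ruzsa observed that an irrational $\theta$ with $\sum_i f_{A_i}(\theta)<1$ yields a non-vanishing transversal, provided that no $A_i$ contains zero. It therefore suffices to bound $\E[f_A(U)]$. For $A\subseteq\N$, the event $f_A(U)<t$ says that $U$ lies in one of the arcs $[j/a,(j+t)/a)$ with $a\in A$, and they apply Chebyshev's inequality to the number of arcs containing $U$.

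Beker's paper introduces two further ideas, both of which we use. The first is to keep only the longest arc at each left endpoint. The second is to integrate the variance over $t$, all the way to infinity, before estimating it.

In \cite[\S\S3--6]{Beker} the resulting integral is then computed exactly. The arcs are grouped by denominator, and M\"obius inversion in two variables reduces matters to a covariance formula from \cite{AR}. The integrals are evaluated with Stirling's formula, and two double divisor sums with a multiplicative Dirichlet polynomial. Finally, a correlation inequality for associated random variables gives the sign of the remainder term.

\subsection{The new approach}

We dispense with this computation by comparing individual arcs. For $x\in\T$ and $s>0$, let
\[
N(x,s)=\#\{r\in[0,s): x+r=U \text{ in }\T\}
\]
be the number of times that the arc of length $s$ starting at $x$ covers $U$. This equals $\lfloor s\rfloor$ plus the indicator of an event of probability $\{s\}$, so
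\begin{equation}\label{eq:one-arc}
\E[N(x,s)]=s,\qquad \Var N(x,s)\leq\min(s,1).
\end{equation}

Fix a set $A\subseteq\N$ of size $n\geq1$. Let $X$ be the finite set of points $x\in\T$ such that $ax=0$ for some $a\in A$. For $x\in X$ and $t>0$, define
\[
w_x=\frac{1}{\min\{a\in A: ax=0\}},\qquad H=\sum_{x\in X}w_x,\qquad W_t=\sum_{x\in X}N(x,w_xt).
\]
These $H$ and $W_t$ are the quantities $H(A)$ and $W_{A,t}$ of \cite{Beker}. We have $\E[W_t]=Ht$ and
\[
\Var W_t=\sum_{x,y\in X}c_{x,y}(t),\qquad\text{where}\quad c_{x,y}(t)=\Cov\bigl(N(x,w_xt),N(y,w_yt)\bigr).
\]

Chebyshev's inequality leads us to integrate $\Var W_t$ against $dt/t^2$. For the diagonal terms the crude bound \eqref{eq:one-arc} will do. It produces an unwanted term $\sum_x w_x\log(1/w_x)$, which is not bounded in terms of $n$. The point of our proof is that the off-diagonal terms are negative enough to cancel it.

\begin{proposition}\label{prop:off}
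We have
\[
\sum_{x\neq y}\int_0^\infty c_{x,y}(t)\,\frac{dt}{t^2}\leq-\sum_{x\in X}w_x\log\frac1{w_x},
\]
and each integral converges absolutely.
\end{proposition}

This gives a bound in terms of $H$ alone.

\begin{theorem}\label{thm:H}
$\E[f_A(U)]\leq(\log H+3)/H$.
\end{theorem}

It then remains to estimate $H$, which we do as in \cite[\S5]{Beker}.

\begin{proposition}\label{prop:H}
We have $1\leq H\leq n$ and $H\geq(e^{-\gamma}-o(1))\,n/\log n$ as $n\to\infty$, uniformly in $A$. Here $\gamma$ is Euler's constant.
\end{proposition}

\section{The integrated covariances}\label{sec:cov}

In this section we consider just two arcs. Fix $\alpha,\beta>0$, and for $u\in\T$ and $t>0$ put
\[
C(u,t)=\Cov\bigl(N(0,\alpha t),N(u,\beta t)\bigr).
\]

\begin{lemma}\label{lem:two-arcs}
For $u\neq0$, the integral $K_{\alpha,\beta}(u)=\int_0^\infty C(u,t)\,t^{-2}\,dt$ converges absolutely. For every integer $q\geq2$,
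\[
\sum_{\ord(u)=q}K_{\alpha,\beta}(u)=-\min(\alpha,\beta)\,\Lambda(q).
\]
\end{lemma}

\begin{proof}
For any bounded measurable function $F$ on $\T$ we have $\E[N(0,s)F(U)]=\int_0^sF(\theta)\,d\theta$. Hence
\begin{equation}\label{eq:overlap}
C(u,t)=\sum_{r\in u+\Z}\bigl|[0,\alpha t)\cap[r,r+\beta t)\bigr|-\alpha\beta t^2.
\end{equation}
If $u\neq0$, this equals $-\alpha\beta t^2$ for all small $t$. Also $|C(u,t)|\leq1$ for all $u$ and $t$, by \eqref{eq:one-arc} and the Cauchy--Schwarz inequality. This proves absolute convergence.

Now sum \eqref{eq:overlap} over $u=j/q$ with $0\leq j<q$, so that $r$ runs over $q^{-1}\Z$. Dilating all the intervals by a factor $q$ gives
\[
\sum_{j=0}^{q-1}C(j/q,t)=\frac1q\,C(0,qt).
\]
Move the term $j=0$ to the right, and integrate against $dt/t^2$ over $t\geq\eta$, where $\eta>0$. The substitution $s=qt$ turns the integral of $C(0,qt)/q$ into $\int_{q\eta}^\infty C(0,s)s^{-2}\,ds$, so
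\[
\sum_{j=1}^{q-1}\int_\eta^\infty C(j/q,t)\,\frac{dt}{t^2}=-\int_\eta^{q\eta}C(0,t)\,\frac{dt}{t^2}.
\]
By \eqref{eq:overlap}, $C(0,t)=\min(\alpha,\beta)t-\alpha\beta t^2$ for small $t$. Letting $\eta\to0$, we find that
\[
\sum_{j=1}^{q-1}K_{\alpha,\beta}(j/q)=-\min(\alpha,\beta)\log q.
\]
The left-hand side is the sum of $K_{\alpha,\beta}$ over all points whose order is a divisor $d>1$ of $q$, while $\log q$ is the sum of $\Lambda(d)$ over the same $d$. The lemma follows by induction on $q$.
\end{proof}

\section{The arithmetic sum}\label{sec:sum}

Lemma~\ref{lem:two-arcs} concerns an average over offsets. The symmetry of $X$ supplies this average.

\begin{proof}[Proof of Proposition~\ref{prop:off}]
By translation invariance, the integral belonging to a pair $x\neq y$ is $K_{w_x,w_y}(y-x)$, and so it converges absolutely.

Let $M$ be the least common multiple of $A$, and let $\sigma$ be a unit modulo $M$. Multiplication by $\sigma$ permutes $X$ and preserves the weights $w_x$, because $a\sigma x=0$ if and only if $ax=0$. Thus
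\[
\sum_{x\neq y}K_{w_x,w_y}(y-x)=\sum_{x\neq y}K_{w_x,w_y}\bigl(\sigma(y-x)\bigr).
\]
For each $q\mid M$, the units modulo $M$ act transitively on the points of order $q$. So if $\sigma$ is chosen uniformly at random, then $\sigma(y-x)$ is uniform among the points of the same order as $y-x$. Averaging over $\sigma$ and applying Lemma~\ref{lem:two-arcs} gives
\begin{equation}\label{eq:energy}
\sum_{x\neq y}K_{w_x,w_y}(y-x)=-\sum_{x\neq y}\min(w_x,w_y)\,\rho(y-x),\qquad \rho(u)=\frac{\Lambda(\ord u)}{\varphi(\ord u)}\geq0.
\end{equation}

Fix $x\in X$ and put $a=1/w_x\in A$. The points $y=x+j/a$ with $1\leq j<a$ satisfy $ay=0$, so they lie in $X$ and have $w_y\geq w_x$. Keeping only these points, we get
\[
\sum_{y\in X\setminus\{x\}}\min(w_x,w_y)\,\rho(y-x)\geq w_x\sum_{j=1}^{a-1}\rho(j/a)=w_x\sum_{d\mid a}\Lambda(d)=w_x\log\frac1{w_x}.
\]
Summing over $x$ and substituting into \eqref{eq:energy} completes the proof.
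\end{proof}

\section{Number-theoretic estimates}\label{sec:nt}

Let $p_i$ be the $i$-th prime. Mertens' theorem states that $\prod_{p\leq z}(1-1/p)\sim e^{-\gamma}/\log z$, and Chebyshev's estimate gives $p_n\asymp n\log n$; see \cite[Chapter I.1]{Ten}. Together they show that
\[
P_n:=\prod_{i=1}^n\Bigl(1-\frac1{p_i}\Bigr)\sim\frac{e^{-\gamma}}{\log n}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Grouping the points of $X$ by weight gives $H=\sum_{a\in A}h_a$, where $h_a$ is the proportion of $j\in\{1,\ldots,a\}$ such that $bj/a\notin\Z$ for every $b\in A$ smaller than $a$. We have $h_a\leq1$, with equality when $a=\min A$. Hence $1\leq H\leq n$.

Fix $a\in A$. For each $b\in A$ smaller than $a$, choose a prime $\ell_b$ dividing $a/\gcd(a,b)$. If $bj/a\in\Z$, then $\ell_b\mid j$. The chosen primes divide $a$, and there are fewer than $n$ of them. By the Chinese remainder theorem, the proportion of $j$ divisible by none of them is at least $P_n$. So $h_a\geq P_n$, and $H\geq nP_n$.
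\end{proof}

\section{Putting everything together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Suppose that $W_t>0$. Then $U=x+r$ for some $x\in X$ and $0\leq r<w_xt$, and the element $a=1/w_x$ of $A$ satisfies $\{aU\}\leq ar<t$. So $f_A(U)\geq t$ forces $W_t=0$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\E[f_A(U)]\leq\int_0^\infty\P(W_t=0)\,dt\leq\frac1H+\frac1{H^2}\int_{1/H}^\infty\Var W_t\,\frac{dt}{t^2}.
\end{equation}

We start with the diagonal terms of the variance. Since $1/H\leq1\leq1/w_x$, the bound \eqref{eq:one-arc} yields
\[
\sum_{x}\int_{1/H}^\infty c_{x,x}(t)\,\frac{dt}{t^2}\leq\sum_x\Bigl(\int_{1/H}^{1/w_x}\frac{w_x\,dt}{t}+\int_{1/w_x}^\infty\frac{dt}{t^2}\Bigr)=H\log H+H+\sum_xw_x\log\frac1{w_x}.
\]
For the other terms, note that $c_{x,y}(t)\geq-w_xw_yt^2$, because the counts $N$ are non-negative. The range $0<t<1/H$ therefore contributes at least $-\sum_{x\neq y}w_xw_y/H\geq-H$ to the left-hand side of Proposition~\ref{prop:off}. Hence
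\[
\sum_{x\neq y}\int_{1/H}^\infty c_{x,y}(t)\,\frac{dt}{t^2}\leq H-\sum_xw_x\log\frac1{w_x}.
\]
Adding the last two displays shows that the final integral in \eqref{eq:cheb} is at most $H(\log H+2)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilate}]
If $A\subseteq\N$, then Theorem~\ref{thm:H} and Proposition~\ref{prop:H} give
\[
\E[f_A(U)]\leq\frac{\log n+3}{H}\leq\bigl(e^\gamma+o(1)\bigr)\frac{(\log n)^2}{n}.
\]
The same bound holds for a set of negative integers, since $-U$ is also uniform. A general $A$ contains a set $B$ of $\lceil n/2\rceil$ integers of one sign, and $f_A\leq f_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_1,\ldots,A_m$ have size $n+1$. Delete one element from each, choosing zero whenever it is present. By Theorem~\ref{thm:dilate}, the remaining sets satisfy
\[
\E\Bigl[\sum_{i=1}^mf_{A_i}(U)\Bigr]\ll\frac{m(\log n)^2}{n}.
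\]
Take $n=\lceil Lm(\log m)^2\rceil$, where $L$ is a large absolute constant and $m\geq2$. Then this expectation is less than $1$, so there are an irrational $\theta$ and elements $a_i\in A_i$ with $\sum_i\{a_i\theta\}<1$. Each term is positive, because $a_i\neq0$. For every non-empty $I\subseteq\{1,\ldots,m\}$ we thus have $0<\sum_{i\in I}\{a_i\theta\}<1$. It follows that $\theta\sum_{i\in I}a_i$ is not an integer, and in particular $\sum_{i\in I}a_i\neq0$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The exact computation in \cite{Beker} gives Theorem~\ref{thm:H} with $2-\log\pi$ in place of $3$. This difference affects neither Theorem~\ref{thm:main} nor the leading constant $e^\gamma$ obtained above for sets of one sign.

The change of variables in Lemma~\ref{lem:two-arcs} is the classical one used to evaluate Frullani integrals. The idea that overlaps of arcs at reduced fractions improve on averaging over the scale appears in work on the Duffin--Schaeffer conjecture with extra divergence \cite{BHHV,ALMTZ}. There it leads to upper bounds up to constant factors. Here the weight $dt/t^2$, taken from \cite{Beker}, makes the average telescope.

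The sign in \eqref{eq:energy} also has an algebraic meaning. For $q\geq2$, the product of $|1-e^{2\pi iu}|$ over the points $u$ of order $q$ is $e^{\Lambda(q)}$. The averaging in Section~\ref{sec:sum} therefore identifies \eqref{eq:energy} with the weighted logarithmic energy
\[
-\sum_{x\neq y}\min(w_x,w_y)\log\bigl|e^{2\pi ix}-e^{2\pi iy}\bigr|.
\]
This is non-positive because the norm of a non-zero algebraic integer has absolute value at least $1$. Energy bounds of this kind are a familiar tool in equidistribution; see for example \cite{Pritsker}.

Our argument does not improve the bound on $g(m)$, and it shares the limitation pointed out in \cite[\S7]{Beker}. For $A=\{1,\ldots,n\}$ the expectation of $f_A(U)$ has order $(\log n)/n$, so a linear bound for $g(m)$ cannot come from a uniform estimate for this expectation.

\section{AI statement}

This paper, including the arguments of Sections~\ref{sec:cov} and~\ref{sec:sum}, was produced by the AI system Claude, starting from \cite{Beker}.

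\end{document}
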